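\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Classification of global solutions to semilinear damped wave equations in Einstein--de~Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time behavior of solutions to the semilinear damped wave equation in generalized Einstein--de Sitter spacetime with nonlinearity $|u|^p$. The data are compactly supported and of finite energy, with no condition on size, sign or symmetry. When $p$ lies above a Fujita-type and a conformal exponent and below the Sobolev exponent, every solution blows up in finite time, or decays faster than the self-similar rate, or approaches the set of positive self-similar solutions. All three cases occur. Under a further lower bound on the damping, we show that there is exactly one positive self-similar solution. In the physical Einstein--de Sitter spacetime both results hold on the whole interval $3<p<5$ between the blow-up exponent and the energy-critical exponent.
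\end{abstract}

\begin{flushleft}
\textbf{AMS Classification (2020)} Primary: 35B40, 35L71; Secondary: 35B44, 35C06, 35J61
\end{flushleft}

\section{Introduction}

A self-interacting scalar field in a generalized Einstein--de Sitter spacetime is modeled by the Cauchy problem
\begin{align}\label{CP}
\begin{cases}
u_{tt}-t^{-2k}\Delta u+\mu\,t^{-1}u_t=|u|^p, & x\in\R^n,\ t\in(1,T),\\
u(1,x)=u_0(x),\quad u_t(1,x)=u_1(x), & x\in\R^n,
\end{cases}
\end{align}
where $k\in[0,1)$, $\mu\geqslant0$ and $p>1$. For $\mu=nk$ the linear part is the wave operator of the flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) metric with scale factor $t^k$. The Einstein--de Sitter universe is the case $(n,k,\mu)=(3,\frac23,2)$, and $k=0$ gives the wave equation with scale-invariant damping.

Following work of Galstian and Yagdjian \cite{GY}, Palmieri \cite{Pal} and Tsutaya and Wakasugi \cite{TW} proved that small data with suitable signs lead to blow-up if $p$ is below the larger of two exponents. One is a shifted Strauss exponent $p_0\big(k,n+\frac{\mu}{1-k}\big)$, and the other is
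\[
p_1\doteq1+\frac{2}{(1-k)n}.
\]
In \cite{Pal} this maximum is conjectured to be the critical exponent. Above it, global solutions with small data have been constructed for various ranges of the parameters; see \cite{D15,D21,EM,LY} and their references. These results are perturbative. They do not say how a large global solution can behave, nor what lies between decay and blow-up.

The present paper treats data of arbitrary size. We set
\[
p_2\doteq1+\frac{4}{(1-k)(n-1)+\mu-k},\qquad p_*\doteq\max\{p_1,p_2\},
\]
and we assume throughout that
\begin{align}\label{hyp}
n\geqslant3,\qquad \mu\geqslant nk,\qquad \mu>0,\qquad p_*<p<\frac{n+2}{n-2}.
\end{align}
The exponent $p_2$ is of conformal type and exceeds the shifted Strauss exponent. If $\mu\geqslant n+1-nk$, then $p_*=p_1$ is the exponent conjectured in \cite{Pal}, so \eqref{hyp} contains every energy-subcritical power above it. This is the case in the Einstein--de Sitter universe, where $p_1=p_2=3$. There our results say the following. For $3<p<5$, every solution with compactly supported data of finite energy blows up, or decays like $t^{-1}$ up to an arbitrarily small loss, or satisfies
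\[
(3t)^{\frac{2}{p-1}}\,u\big(t,3t^{1/3}y\big)\longrightarrow Q(y)\qquad\text{as }t\to\infty.
\]
The profile $Q$ is positive on the unit ball, vanishes outside it, and does not depend on the data.

The closest results we know concern other equations. For the semilinear heat equation, a similar picture for positive solutions goes back to Kavian \cite{Kav} and Kawanago \cite{Kaw}. For the damped Klein--Gordon equation, large solutions are described in \cite{Fei,BRS,CMY}. For the undamped wave equation, self-similar solutions were studied in \cite{KW}, and the role of self-similar decay in the cubic case is investigated in \cite{BZ,DN}. We are not aware of an earlier classification of this kind for \eqref{CP}.

We now outline the method. In forward similarity variables, \eqref{CP} has an almost decreasing energy with a weight that is singular on the light cone. It is the forward counterpart of the functionals of Antonini and Merle \cite{AM} and Merle and Zaag \cite{MZ}; see \cite{KM} for singular weights and \cite{HZ} for exponentially small perturbations. We use this energy on two foliations. On hyperboloids (cf.\ \cite{Tat}) the equation becomes a damped Klein--Gordon equation, and Levine's concavity argument \cite{Lev} shows that a global solution dissipates a finite amount of energy. On the slices $t=\mathrm{const}$ we turn the smallness of the late dissipation into a uniform bound, valid for all $p$ below the Sobolev exponent. Compactness holds because the damping makes the nonlinearity decay at infinity in hyperbolic space. Uniqueness of the profile is proved by moving planes, in the integral form of \cite{ADG}, and by the Poho\v{z}aev function method of Shioji and Watanabe \cite{SW}. For the corresponding elliptic problem with constant coefficients see \cite{MS}.

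\subsection{Notations}

We write $\phi_k(t)\doteq t^{1-k}/(1-k)$, and $B_R$ is the open ball of radius $R$ centered at the origin. The symbols $\lesssim$ and $\approx$ denote inequalities up to positive constants. The parameters
\begin{gather*}
m\doteq\frac{\mu-k}{1-k},\qquad \gamma\doteq\frac{2}{(1-k)(p-1)},\qquad \delta\doteq\frac{m+n-1}{2}-\gamma,\qquad \lambda\doteq\gamma(m-1-\gamma),\\
\nu\doteq\frac{n-1}{2}-\delta=\gamma-\frac m2,\qquad b\doteq1-\frac{(p-1)\nu}{2}
\end{gather*}
are fixed throughout. For $y\in B_1$ we put
\[
\omega\doteq1-|y|^2,\qquad \rho\doteq\omega^{-\delta},\qquad A\doteq I-y\otimes y,\qquad \mathcal Lw\doteq\rho^{-1}\dv(\rho A\nabla w).
\]
Integrals with no indicated domain or measure are taken over $B_1$ with respect to $\mathrm{d}y$. We set
\[
\|w\|^2\doteq\int w^2\frac{\rho}{\omega},\qquad q(w)\doteq\int(A\nabla w\cdot\nabla w-\lambda w^2)\rho,\qquad P(w)\doteq\frac1{p+1}\int|w|^pw\,\rho,
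\]
and $\langle\cdot,\cdot\rangle$ is the scalar product associated with $\|\cdot\|$. Lemma \ref{Lem space} shows that $q^{1/2}$ is a norm on $\mathcal C_0^\infty(B_1)$. The completion is denoted by $H$, and its elements are extended by zero to $\R^n$.

\subsection{Main results}

\begin{definition}
Let $(u_0,u_1)\in H^1(\R^n)\times L^2(\R^n)$. An \emph{energy solution} to \eqref{CP} on $[1,T)$ is a function $u\in\mathcal C([1,T),H^1(\R^n))\cap\mathcal C^1([1,T),L^2(\R^n))$ that attains the data and solves the equation in the sense of distributions.
\end{definition}

\begin{remark}\label{Rem local}
In the variable $\tau=\phi_k(t)$ the equation reads
\begin{align}\label{conformal}
u_{\tau\tau}-\Delta u+m\tau^{-1}u_\tau=t^{2k}|u|^p .
\end{align}
Hence the classical local theory for $1<p<\frac{n+2}{n-2}$ applies (see \cite{GV,Kap}). We use the following facts from it.
\begin{itemize}
\item There is a unique maximal energy solution. On compact time intervals it depends continuously on the data.
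\item If its lifespan $T$ is finite, then $(u,u_t)$ is unbounded in $H^1\times L^2$.
\item If the data are supported in $\overline B_R$, then $u(t,x)=0$ for $|x|>R+\phi_k(t)-\phi_k(1)$.
\item The local conservation laws, obtained by multiplying the equation by $u$, $u_t$ or $\partial_{x_j}u$, hold in the sense of distributions.
\end{itemize}
\end{remark}

\begin{definition}
A \emph{profile} is a weak solution $Q\in H$ of
\begin{align}\label{profile}
-\mathcal LQ-\lambda Q=Q^p,\qquad Q>0\quad\text{in }B_1.
\end{align}
The set of profiles is denoted by $\mathcal S$.
\end{definition}

Each profile yields the self-similar solution $\big(\frac{1-k}{t}\big)^{2/(p-1)}Q\big(x/\phi_k(t)\big)$ in the light cone issuing from the initial singularity. To compare $u$ with these solutions we define
\[
v(t,y)\doteq\Big(\frac{t}{1-k}\Big)^{\frac2{p-1}}u\big(t,\phi_k(t)y\big).
\]

\begin{theorem}[Classification]\label{Thm class}
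Assume \eqref{hyp}. Let $(u_0,u_1)\in H^1(\R^n)\times L^2(\R^n)$ have compact support, and let $u$ be the maximal energy solution to \eqref{CP}. Then exactly one of the following holds.
\begin{itemize}
\item[(i)] \emph{Blow-up:} $T<\infty$.
\item[(ii)] \emph{Fast decay:} $T=\infty$, and $\|u(t,\phi_k(t)\,\cdot)\|_{L^2(\R^n)}=O(t^{-\beta})$ for every $\beta<\frac{2}{p_*-1}$.
\item[(iii)] \emph{Self-similar decay:} $T=\infty$, and every sequence $t_j\to\infty$ has a subsequence along which $v(t_j,\cdot)$ converges to some $Q\in\mathcal S$ in $L^{p+1}(\R^n)$ and in $H^1_{\mathrm{loc}}(B_1)$.
\end{itemize}
\end{theorem}

The proof gives convergence in a weighted energy norm, including the time derivative (Proposition \ref{Prop limit}). When $p_*=p_1$, the limiting rate in (ii) is $t^{-(1-k)n}$. This is the rate of the linear solution $t^{-(1-k)n}(1-|x|^2/\phi_k(t)^2)_+^{(m-n-1)/2}$.

\begin{theorem}[Universality of the profile]\label{Thm unique}
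Assume \eqref{hyp} and $\mu\geqslant2-k$. Then $\mathcal S$ consists of a single function $Q$, which is radial. Consequently, in case \emph{(iii)} we have $v(t,\cdot)\to Q$ as $t\to\infty$.
\end{theorem}

\begin{theorem}[All cases occur]\label{Thm occur}
Assume \eqref{hyp}.
\begin{itemize}
\item[(a)] For each $R>0$, the data leading to \emph{(ii)} form an open set, containing zero, in the space of $H^1\times L^2$ data supported in $\overline B_R$.
\item[(b)] There are $u_0,u_1\in\mathcal C_0^\infty(\R^n)$ and $\varepsilon_*\in(0,2)$ such that the data $\varepsilon(u_0,u_1)$ lead to \emph{(ii)} for small $\varepsilon$, to \emph{(iii)} for $\varepsilon=\varepsilon_*$, and to \emph{(i)} for $\varepsilon=2$.
\end{itemize}
\end{theorem}

Section \ref{Sec sim} introduces the similarity variables, and Section \ref{Sec diss} bounds the total dissipation of a global solution. Theorems \ref{Thm class}, \ref{Thm unique} and \ref{Thm occur} are proved in Sections \ref{Sec class}, \ref{Sec unique} and \ref{Sec occur}, respectively.

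\section{Similarity variables}\label{Sec sim}

We first study the space $H$. Then we transform the equation and derive two integral identities.

\subsection{The weighted energy space}

\begin{lemma}\label{Lem param}
Under \eqref{hyp} we have $\gamma<n$, $\delta>0$, $\lambda<2\delta n$ and $b>0$.
\end{lemma}

\begin{proof}
The first two inequalities are equivalent to $p>p_1$ and $p>p_2$. The third follows from $2\delta n-\lambda=(n-\gamma)(2\delta+\gamma)$. Finally, $4(1-k)b=(\mu-k)(p-1)-4k$, which is positive if $k=0$. If $k>0$, then $\mu\geqslant nk$ gives $(1-k)(n-1)+\mu-k\leqslant(\mu-k)/k$. Hence $p-1>p_2-1\geqslant4k/(\mu-k)$.
\end{proof}

We identify $B_1$ with the Klein model of hyperbolic space $\Hn$. Its inverse metric is $\omega A$ and its volume element is $\mathrm{d}V=\omega^{-(n+1)/2}\mathrm{d}y$. If $r$ is the hyperbolic distance from the origin, then $\omega=\cosh^{-2}r$. We also note that
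\begin{align}\label{cm}
c_m\doteq\tfrac m2\big(\tfrac m2-1\big)=\lambda+\nu(1+\nu).
\end{align}

\begin{lemma}\label{Lem space}
For $w\in\mathcal C_0^\infty(B_1)$ and $\psi\doteq\omega^{\nu/2}w$ we have
\begin{gather}
\|w\|^2+\int\omega|\nabla w|^2\rho\lesssim q(w)\approx\|\psi\|_{H^1(\Hn)}^2,\label{hardy}\\
q(w)=\int_{\Hn}\Big(|\nabla\psi|_{\Hn}^2+\big(\delta^2-\tfrac{(n-1)^2}{4}-c_m\omega\big)\psi^2\Big)\dd V.\label{q hyp}
\end{gather}
The embedding $H\subset L^{p+1}(\rho\,\mathrm{d}y)$ is compact, and for some $\vartheta\in(0,1)$
\begin{align}\label{GN}
\|w\|_{L^{p+1}(\rho\,\mathrm{d}y)}\lesssim\|w\|^\vartheta q(w)^{(1-\vartheta)/2}.
\end{align}
\end{lemma}

\begin{proof}
Since $-\mathcal L\omega^\delta=2\delta n\,\omega^\delta$, the substitution $w=\omega^\delta h$ gives
\[
\int(A\nabla w\cdot\nabla w-2\delta n\,w^2)\rho=\int\omega^\delta A\nabla h\cdot\nabla h\geqslant0 .
\]
As $\lambda<2\delta n$, it follows that $q(w)\approx\int\rho A\nabla w\cdot\nabla w\geqslant\int\omega|\nabla w|^2\rho$. Next,
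\begin{align}\label{div}
\dv(y\rho)=(n\omega+2\delta|y|^2)\frac\rho\omega\geqslant\min\{n,2\delta\}\frac\rho\omega .
\end{align}
Thus $\|w\|^2\lesssim\int w^2\dv(y\rho)=-2\int w\,(y\cdot\nabla w)\rho\lesssim\|w\|\,q(w)^{1/2}$, which proves the first bound in \eqref{hardy}.

We have $\psi^2\mathrm{d}V=w^2\rho\,\omega^{-1}\mathrm{d}y$ and $\nabla\psi=\omega^{\nu/2}(\nabla w-\nu yw/\omega)$. Using $Ay=\omega y$ and \eqref{div}, we obtain
\[
\int_{\Hn}|\nabla\psi|^2_{\Hn}\dd V=\int\rho A\nabla w\cdot\nabla w+\int\Big(\nu(1+\nu)+\frac{(n-1)^2/4-\delta^2}{\omega}\Big)w^2\rho .
\]
This yields \eqref{q hyp} and the equivalence in \eqref{hardy}. Finally,
\begin{align}\label{weight}
\omega|w|^{p-1}=\omega^b|\psi|^{p-1},\qquad\text{so that}\qquad\int|w|^{p+1}\rho=\int_{\Hn}\omega^b|\psi|^{p+1}\dd V .
\end{align}
Since $2<p+1<\frac{2n}{n-2}$, the Sobolev and H\"older inequalities on $\Hn$ give \eqref{GN}. Compactness follows from Rellich's theorem, because $\omega^b\to0$ at infinity in $\Hn$.
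\end{proof}

\begin{lemma}\label{Lem ground}
Every nonzero weak solution $Q\in H$ of $-\mathcal LQ-\lambda Q=|Q|^p$ is a profile. Let $S$ be the best constant in $\int|w|^{p+1}\rho\leqslant Sq(w)^{(p+1)/2}$, and put
\[
q_*\doteq S^{-2/(p-1)},\qquad E_*\doteq\frac{p-1}{2(p+1)}\,q_* .
\]
Then every $Q\in\mathcal S$ satisfies $q(Q)=(p+1)P(Q)\geqslant q_*$, and equality holds for some $Q_*\in\mathcal S$.
\end{lemma}

\begin{proof}
Testing with the negative part $Q_-$ gives $q(Q_-)\leqslant0$, so $Q\geqslant0$. By subcritical elliptic regularity $Q\in\mathcal C^2(B_1)$, and $Q>0$ by the strong maximum principle. Testing with $Q$ gives $q(Q)=(p+1)P(Q)\leqslant Sq(Q)^{(p+1)/2}$. By compactness, $S$ is attained at a nonnegative function, and a suitable multiple of that function is $Q_*$.
\end{proof}

\subsection{The transformed equation}

Let the data be supported in $\overline B_R$. We take $\tau_*\doteq0$ if $R<\phi_k(1)$ and $\tau_*\doteq R$ otherwise, and we define
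\[
\e^s\doteq\phi_k(t)+\tau_*,\qquad y\doteq\e^{-s}x,\qquad w(s,y)\doteq(t^k\e^s)^{\frac2{p-1}}u(t,x).
\]
Let $s_0$ be the value of $s$ at $t=1$. By finite speed of propagation, there is $r_0>0$ such that
\begin{align}\label{support}
\omega\geqslant r_0\,\e^{-s}\qquad\text{on the support of }w.
\end{align}
In particular, $w(s)$ has compact support in $B_1$.

Put $X\doteq\e^s\partial_\tau=\partial_s-y\cdot\nabla$. Then \eqref{conformal} becomes
\[
(X-\tilde\gamma)^2w+(\tilde m-1)(X-\tilde\gamma)w-\Delta w=|w|^p,\qquad \tilde m\doteq m\frac{\e^s}{\tau},\quad\tilde\gamma\doteq\frac2{p-1}\Big(1+\frac{k}{1-k}\frac{\e^s}{\tau}\Big).
\]
The functions $\tilde m-m$, $\tilde\gamma-\gamma$ and $\partial_s\tilde\gamma$ are $O(\e^{-s})$. Moreover, $m-1-2\gamma=2\delta-n$ and $\mathcal L=\Delta-(y\cdot\nabla)^2+(2\delta-n)y\cdot\nabla$. Therefore
\begin{align}\label{eq w}
w_{ss}-2y\cdot\nabla w_s+(2\delta-n)w_s-\mathcal Lw-\lambda w=|w|^p+g,
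\end{align}
where
\[
g=a_1(s)Xw+a_0(s)w,\qquad a_0,a_1=O(\e^{-s}).
\]
If $\tau_*=0$, then $g=0$ and the equation is autonomous.

We shall work with the quantities
\[
K\doteq\int w_s^2\rho+q(w),\qquad E\doteq\tfrac12K-P(w),\qquad D\doteq\|w_s\|^2,\qquad U\doteq\int ww_s\rho .
\]
They are continuous in $s$. On bounded intervals of $s$, the quantity $K^{1/2}$ is equivalent to the $H^1\times L^2$ norm of $(u,u_t)$, by \eqref{support}. Hence a solution can be continued as long as $K$ stays bounded.

\begin{lemma}\label{Lem ident}
We have
\begin{align}
E'&=-2\delta D+\int gw_s\rho\leqslant-\delta D+C\e^{-2s}K,\label{energy}\\
U'&=\int w_s^2\rho-q(w)+(p+1)P(w)+\mathcal R,\label{virial}
\end{align}
where $|U|\lesssim\sqrt{DK}$ and $|\mathcal R|\lesssim\sqrt{DK}+\e^{-s}K$. The terms with exponential factors are absent if $\tau_*=0$.
\end{lemma}

\begin{proof}
We multiply \eqref{eq w} by $w_s\rho$ and by $w\rho$, as permitted by Remark \ref{Rem local}. In the first case, \eqref{div} shows that the second and third terms of \eqref{eq w} contribute
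\[
\int w_s^2\big(\dv(y\rho)+(2\delta-n)\rho\big)=2\delta D .
\]
In the second case we obtain \eqref{virial} with
\[
\mathcal R=-2\int w_s\dv(yw\rho)-(2\delta-n)U+\int gw\rho .
\]
By \eqref{hardy} we have $\|\omega g\|\lesssim\e^{-s}K^{1/2}$ and $\|\omega\nabla w\|+\|w\|\lesssim K^{1/2}$. All the bounds now follow from the Cauchy--Schwarz inequality for $\langle\cdot,\cdot\rangle$.
\end{proof}

\section{Finiteness of the dissipation}\label{Sec diss}

The remainder in \eqref{virial} contains the product $w_s\,y\cdot\nabla w$, which obstructs a concavity argument on the slices $s=\mathrm{const}$. This term disappears on hyperboloids.

\begin{proposition}\label{Prop diss}
If $T=\infty$, then $\int_{s_0}^\infty D\dd s<\infty$, and $E(s)$ has a finite limit $E_\infty$ as $s\to\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: change of foliation.} Let $\sigma\doteq s+\frac12\log\omega$ and $W(\sigma,y)\doteq w(s,y)$. The function $W$ is defined for all $\sigma\geqslant s_0$ and $y\in B_1$, because $s\geqslant\sigma$. By \eqref{support}, $\e^{2\sigma}\geqslant r_0\e^s$ on the support of $w$. Thus the part of the support where $\sigma$ is bounded above is compact.

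From $w_s=W_\sigma$ and $\nabla w=\nabla W-yW_\sigma/\omega$ we find
\[
\mathcal Lw=\mathcal LW-2y\cdot\nabla W_\sigma-\Big(n+\frac{2\delta|y|^2}{\omega}\Big)W_\sigma+\frac{|y|^2}{\omega}W_{\sigma\sigma},\qquad Xw=\frac{W_\sigma}{\omega}-y\cdot\nabla W .
\]
Hence \eqref{eq w} takes the form
\begin{align}\label{eq W}
W_{\sigma\sigma}+2\delta W_\sigma=\omega\big(\mathcal LW+\lambda W+|W|^p+g\big).
\end{align}
Define the locally integrable functions of $\sigma$
\[
d\doteq\|W_\sigma\|^2,\qquad\mathcal K\doteq d+q(W),\qquad\mathcal E\doteq\tfrac12\mathcal K-P(W),\qquad\mathcal N\doteq\tfrac12\|W\|^2 .
\]
By \eqref{hardy}, $\|\omega g\|\lesssim\e^{-\sigma}\mathcal K^{1/2}$ on each hyperboloid. We multiply \eqref{eq W} by $W_\sigma\rho/\omega$ and by $W\rho/\omega$, and test the resulting local identities with functions of $\sigma$. This shows that $\mathcal E$ and $\mathcal N'=\langle W,W_\sigma\rangle$ have locally absolutely continuous representatives, and that almost everywhere
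\begin{align*}
\mathcal E'&=-2\delta d+O(\e^{-\sigma}\mathcal K),\\
\mathcal N''+2\delta\mathcal N'&=\tfrac{p+3}2\,d+\tfrac{p-1}2\,q(W)-(p+1)\mathcal E+O(\e^{-\sigma}\mathcal K).
\end{align*}

\emph{Step 2: absorption of the perturbation.} Let $\sigma_1>s_0$ be large. Below, $C$ is independent of $\sigma_1$, while $C_1$ may depend on $\sigma_1$ and on the solution. Put $\eta\doteq(p-1)/8$ and
\[
\mathcal I\doteq d+2\delta\int_{\sigma_1}^\sigma d\dd\sigma',\qquad
\mathcal J\doteq\int_{\sigma_1}^\sigma\e^{-\sigma'}\mathcal K\dd\sigma',\qquad
\mathcal M\doteq\mathcal N+2\delta\int_{\sigma_1}^\sigma\mathcal N\dd\sigma' .
\]
We integrate the identity for $\mathcal E'$ and insert the result in the second identity. Since $p+1\geqslant\frac{p+3}2=2+4\eta$, we get for large $\sigma_1$
\begin{align}\label{M1}
\mathcal M''\geqslant(2+2\eta)\mathcal I+\eta\mathcal K-C_1-C\mathcal J .
\end{align}
We drop the term with $\mathcal I$, multiply by $\e^{-\sigma}$ and integrate by parts. As $\mathcal J$ is nondecreasing,
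\[
\eta\mathcal J\leqslant C_1+C\e^{-\sigma_1}\mathcal J+\e^{-\sigma}\big(\mathcal N'+(1+2\delta)\mathcal N\big)+(1+2\delta)\int_{\sigma_1}^\sigma\e^{-\sigma'}\mathcal N\dd\sigma' .
\]
Here $|\mathcal N'|\leqslant\mathcal N+d/2$, and $\mathcal N(\sigma')\leqslant C_1+C(\sigma'-\sigma_1)\mathcal I(\sigma)$ for $\sigma_1\leqslant\sigma'\leqslant\sigma$. So, for $\sigma_1$ large enough,
\begin{align}\label{M2}
\mathcal J\leqslant C_1+C\e^{-\sigma_1}\mathcal I\qquad\text{and}\qquad\mathcal M''\geqslant(2+\eta)\mathcal I-C_1
\end{align}
almost everywhere, the second inequality following from the first and \eqref{M1}. We fix such a $\sigma_1$.

\emph{Step 3: concavity.} Suppose that $\int_{\sigma_1}^\infty d\dd\sigma=\infty$. Then $\mathcal I\to\infty$. Hence $\mathcal M''\geqslant(2+\eta/2)\mathcal I$ for large $\sigma$, and $\mathcal M'\to\infty$. By the Cauchy--Schwarz inequality,
\[
\big(\mathcal M'-2\delta\mathcal N(\sigma_1)\big)^2=\Big(\langle W,W_\sigma\rangle+2\delta\int_{\sigma_1}^\sigma\langle W,W_\sigma\rangle\dd\sigma'\Big)^2\leqslant2\mathcal M\mathcal I .
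\]
Therefore $\mathcal M\mathcal M''\geqslant(1+\eta/8)(\mathcal M')^2$ for large $\sigma$. Then $\mathcal M^{-\eta/8}$ is positive, concave and strictly decreasing on a half-line, which is impossible.

Thus $d$ is integrable at infinity, and so $\mathcal I$ is bounded on a set of infinite measure. By \eqref{M2} and monotonicity, $\mathcal J$ is bounded. Since $\mathrm{d}s\,\mathrm{d}y=\mathrm{d}\sigma\,\mathrm{d}y$, we conclude that $w_s^2\rho/\omega$ and $|gw_s|\rho$ are integrable over $\{\sigma\geqslant\sigma_1\}$. They are also integrable over the remaining compact part of the support. The claim follows from the identity in \eqref{energy}.
\end{proof}

\section{Classification of global solutions}\label{Sec class}

We show that a global solution is bounded in the weighted energy space, identify its limit points, and finally estimate the rate of decay when the limit is zero.

\subsection{Uniform bounds}

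In the next two lemmas, all intervals are contained in the interval of existence.

\begin{lemma}\label{Lem window}
Let $I=[s_1,s_1+3]$, where $s_1$ is large or $\tau_*=0$. Then
\[
\min_{[s_1+1,s_1+2]}K\leqslant C_0\Big(\max_I|E|+\int_ID\dd s\Big),
\]
with $C_0$ independent of $s_1$ and of the solution.
\end{lemma}

\begin{proof}
Inserting $P(w)=K/2-E$ in \eqref{virial} gives
\[
U'\geqslant\tfrac{p-1}2K-(p+1)E-C\sqrt{DK}-C\e^{-s}K .
\]
Multiply by $\zeta(s-s_1)^2$, where $\zeta\in\mathcal C_0^\infty(0,3)$ equals $1$ on $[1,2]$, and integrate. We have $|\int_I\zeta^2U'\dd s|\lesssim\int_I|\zeta|\sqrt{DK}\dd s$. Young's inequality now bounds $\int_I\zeta^2K\dd s$ by a multiple of $\max_I|E|+\int_ID\dd s$.
\end{proof}

\begin{lemma}\label{Lem boot}
For every $L>0$ there is $\epsilon>0$ with the following property. Let $I=[s_1,s_2]$ have length at most $4$. If $K(s_1)\leqslant L$, $\int_ID\dd s\leqslant\epsilon$ and $E\leqslant E(s_1)+\epsilon$ on $I$, then $K\leqslant L+1$ on $I$.
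\end{lemma}

\begin{proof}
On $I$ we have $\|w(s)-w(s_1)\|\leqslant\int_I\sqrt D\dd s\leqslant2\sqrt\epsilon$. As long as $K\leqslant L+1$, inequality \eqref{GN} gives $|P(w(s))-P(w(s_1))|\leqslant C_L\epsilon^{\vartheta/2}$. Hence
\[
K(s)=2E(s)+2P(w(s))\leqslant L+2\epsilon+2C_L\epsilon^{\vartheta/2}\leqslant L+\tfrac12
\]
if $\epsilon$ is small. The continuity of $K$ completes the proof.
\end{proof}

\subsection{Limit points}

\begin{proposition}\label{Prop limit}
Let $T=\infty$. Every sequence $s_j\to\infty$ has a subsequence along which
\[
(w(s_j),w_s(s_j))\to(Q,0)\qquad\text{in }H\times L^2(\rho\,\mathrm{d}y),
\]
where $Q\in\mathcal S\cup\{0\}$ and $\frac{p-1}{2(p+1)}q(Q)=E_\infty$. In particular, either $E_\infty=0$ and $K\to0$, or $E_\infty\geqslant E_*$ and all limit points belong to $\mathcal S$.
\end{proposition}

\begin{proof}
By Proposition \ref{Prop diss} and Lemma \ref{Lem window}, there is $L$ such that every late interval of length $1$ contains a time at which $K\leqslant L$. By Proposition \ref{Prop diss} again, Lemma \ref{Lem boot} applies from each such time, if it is large enough. So $K$ is bounded on $[s_0,\infty)$.

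Passing to a subsequence, we have $w(s_j)\rightharpoonup Q$ in $H$, and the convergence is strong in $L^{p+1}(\rho\,\mathrm{d}y)$. Moreover,
\begin{align}\label{Dsmall}
\int_{s_j}^{s_j+1}D\dd s\to0,\qquad\text{hence}\qquad\max_{0\leqslant s\leqslant1}\|w(s_j+s)-w(s_j)\|\to0 .
\end{align}
By \eqref{GN}, $w(s_j+s)\to Q$ in $L^{p+1}(\rho\,\mathrm{d}y)$, uniformly for $s\in[0,1]$. The convergence also holds weakly in $H$.

Choose $\chi\in\mathcal C_0^\infty(0,1)$ with integral $1$, and put $\chi_j\doteq\chi(\cdot-s_j)$. Test \eqref{eq w} with $\chi_j(s)\varphi(y)\rho$, where $\varphi\in\mathcal C_0^\infty(B_1)$. The terms containing $w_s$ or $g$ tend to zero. Thus $-\mathcal LQ-\lambda Q=|Q|^p$, and $Q\in\mathcal S\cup\{0\}$ by Lemma \ref{Lem ground}.

Next we integrate \eqref{virial} against $\chi_j$. Since $\int w_s^2\rho\leqslant D$, relation \eqref{Dsmall} gives
\[
\int_\R\chi_jK\dd s\to(p+1)P(Q)=q(Q).
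\]
Therefore $E_\infty=\lim\int_\R\chi_jE\dd s=\frac12q(Q)-P(Q)=\frac{p-1}{2(p+1)}q(Q)$. Consequently,
\[
K(s_j)=2E(s_j)+2P(w(s_j))\to q(Q).
\]
Together with $w(s_j)\rightharpoonup Q$, this implies $w(s_j)\to Q$ in $H$ and $\int w_s(s_j)^2\rho\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm class}}

Let $T=\infty$. We have $v(t,y)=\theta^{2/(p-1)}w(s,\theta y)$ with $\theta=\phi_k(t)\e^{-s}\to1$, and $\rho\geqslant1$. So (iii) holds if $E_\infty>0$.

Suppose that $E_\infty=0$, so that $K\to0$. Fix $\gamma_1$ with
\[
\gamma<\gamma_1<\min\Big\{n,\frac{m+n-1}2\Big\}=\frac{2}{(1-k)(p_*-1)},
\]
and set $w_1\doteq\e^{(\gamma_1-\gamma)s}w$. Denote by the subscript $1$ the quantities $\delta,\lambda,\nu,\rho,q,K,D,\psi$ formed with $\gamma_1$ and $w_1$. Then $w_1$ solves \eqref{eq w} with these new parameters, with a perturbation of the same form, and with the nonlinearity $\e^{-(p-1)(\gamma_1-\gamma)s}|w_1|^p$. Since $\delta_1>0$ and $\gamma_1<n$, the bounds \eqref{hardy} hold for $q_1$. Put
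\[
P_1\doteq\frac{\e^{-(p-1)(\gamma_1-\gamma)s}}{p+1}\int|w_1|^pw_1\rho_1,\qquad E_1\doteq\tfrac12K_1-P_1 .
\]
By \eqref{weight} and the Sobolev inequality on $\Hn$,
\[
|P_1|\leqslant\int|w|^{p-1}w_1^2\rho_1=\int_{\Hn}\omega^b|\psi|^{p-1}\psi_1^2\dd V\lesssim K^{\frac{p-1}2}K_1=o(K_1).
\]
Thus $E_1\approx K_1$ for large $s$. The computation leading to \eqref{energy} gives
\[
E_1'\leqslant(p-1)(\gamma_1-\gamma)P_1+C\e^{-2s}K_1\leqslant o(1)E_1 .
\]
Hence $\int w_1^2\lesssim K_1\lesssim\e^{\epsilon s}$ for every $\epsilon>0$. Since $|u|\approx\e^{-\gamma_1s}|w_1|$ and $\e^s\approx t^{1-k}$, we obtain (ii).

Finally, (ii) implies $v(t,\cdot)\to0$ in $L^2(\R^n)$, because $p>p_*$. So the three cases exclude one another. \qed

\section{Uniqueness of the profile}\label{Sec unique}

In this section $\mu\geqslant2-k$. Equivalently, $m\geqslant2$, and hence $c_m\geqslant0$. We first show that profiles are radial, and then compare two radial profiles by means of a Poho\v{z}aev function. We write $N\doteq n-1\geqslant2$.

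\subsection{Radial symmetry}

Let $Q\in\mathcal S$. By \eqref{q hyp} and \eqref{weight}, $\psi=\omega^{\nu/2}Q\in H^1(\Hn)$ is a positive solution of
\begin{align}\label{eq psi}
\big(-\Delta_{\Hn}+\delta^2-\tfrac{N^2}4\big)\psi=c_m\omega\psi+\omega^b\psi^p .
\end{align}
The spectrum of $-\Delta_{\Hn}$ starts at $N^2/4$, so the operator on the left is coercive on $H^1(\Hn)$.

\begin{lemma}
Every profile is radial.
\end{lemma}

\begin{proof}
Fix a geodesic ray from the origin. For $r>0$, consider the totally geodesic hyperplane orthogonal to the ray at distance $r$. Let $\Sigma_r$ be the open half-space bounded by it that does not contain the origin. Denote by $\psi_r$ and $\omega_r$ the reflections of $\psi$ and $\omega$ in this hyperplane. In $\Sigma_r$ we have $\omega_r>\omega$, and therefore
\begin{align}\label{reflect}
\big(-\Delta_{\Hn}+\delta^2-\tfrac{N^2}4\big)(\psi-\psi_r)<c_m\omega(\psi-\psi_r)+\omega^b(\psi^p-\psi_r^p).
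\end{align}
Let $h\doteq(\psi-\psi_r)_+$ in $\Sigma_r$ and $h\doteq0$ elsewhere, and let $\Omega_r\doteq\{h>0\}$. Testing \eqref{reflect} with $h$ gives
\[
\|h\|_{H^1(\Hn)}^2\lesssim\int_{\Omega_r}(\omega+\psi^{p-1})h^2\dd V .
\]
Recall that $\omega\to0$ at infinity and $\psi\in L^{p+1}(\Hn)$. By the H\"older and Sobolev inequalities, there are a geodesic ball $\mathcal B$ and $\epsilon>0$ such that $\Omega_r=\emptyset$ whenever the volume of $\Omega_r\cap\mathcal B$ is less than $\epsilon$. In particular, $\Omega_r=\emptyset$ for large $r$.

The set of $r>0$ with $\Omega_r=\emptyset$ is closed in $(0,\infty)$. It is also open. Indeed, if $\psi\leqslant\psi_r$ in $\Sigma_r$, then the strict inequality \eqref{reflect} excludes an interior point of contact, so $\psi<\psi_r$ in $\Sigma_r$. By continuity, $\Omega_{r'}\cap\mathcal B$ has small volume for $r'$ near $r$.

Thus $\Omega_r=\emptyset$ for all $r>0$. Letting $r\to0$ and varying the ray, we see that $\psi$ is symmetric with respect to every hyperplane through the origin.
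\end{proof}

Put $|y|=\sin\theta$ and $B\doteq2\delta-1>-1$. Then \eqref{profile} becomes
\begin{align}\label{ODE}
Q''+\ell Q'+\lambda Q+Q^p=0\quad\text{on }(0,\tfrac\pi2),\qquad Q'(0)=0,
\end{align}
where
\[
f\doteq\sin^N\theta\,\cos^{-B}\theta,\qquad \ell\doteq f'/f=N\cot\theta+B\tan\theta .
\]
We also need the behavior of $Q$ as $z\doteq\frac\pi2-\theta\to0$. The radial function $\psi\in H^1(\Hn)$ is bounded at infinity. In the geodesic distance $r$, equation \eqref{eq psi} is therefore an exponentially small perturbation of a linear equation with the solutions $\e^{-(N/2\pm\delta)r}$. As $\psi\in L^2(\Hn)$, Levinson's theorem shows that $\psi\sim c\,\e^{-(N/2+\delta)r}$ with $c>0$, and gives the corresponding formula for $\psi'$. Since $\cos\theta=1/\cosh r$, it follows that
\begin{align}\label{asympt}
Q\approx z^{1+B},\qquad Q'=O(z^B)\qquad\text{as }z\to0 .
\end{align}

\subsection{A Poho\v{z}aev function}

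Let $\kappa\doteq\frac{p-1}{p+3}$, $\alpha\doteq\frac{1-\kappa}2$ and $a\doteq f^{1+\kappa}$. The condition $p<\frac{n+2}{n-2}$ is equivalent to $\kappa N<1$. Following \cite{SW}, we define
\[
J[Q]\doteq a\Big(\frac{(Q')^2}{2}+\alpha\ell QQ'+\frac{\lambda-\alpha(\kappa\ell^2+\ell')}{2}\,Q^2+\frac{Q^{p+1}}{p+1}\Big).
\]
We differentiate and use \eqref{ODE}. The terms in $(Q')^2$, $QQ'$ and $Q^{p+1}$ cancel, and we are left with
\begin{align}\label{J'}
J[Q]'=\frac{\alpha a}{2}\,G\,Q^2,\qquad G\doteq(p-1)\lambda\ell-\kappa(1+\kappa)\ell^3-(1+3\kappa)\ell\ell'-\ell'' .
\end{align}

\begin{lemma}\label{Lem J}
If $Q\in\mathcal S$, then $J[Q]\to0$ as $\theta\to0$, and $J[Q]>0$ on $(0,\frac\pi2)$.
\end{lemma}

\begin{proof}
Near $0$ we have $J[Q]=O(\theta^{(1+\kappa)N-2})$, and $(1+\kappa)N>2$. This proves the first claim.

With $\xi\doteq\tan\theta$ we compute
\[
\ell\ell'=-N^2(\xi^{-3}+\xi^{-1})+B^2(\xi+\xi^3),\qquad\ell''=2N(\xi^{-3}+\xi^{-1})+2B(\xi+\xi^3).
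\]
Set $\Lambda\doteq(p-1)\lambda-3\kappa(1+\kappa)NB-2$. Then $\xi^3G=g_0+g_1\xi^2+g_2\xi^4+g_3\xi^6$, where
\begin{align*}
g_0&=N\big((1+\kappa)N-2\big)(1-\kappa N)>0,& g_1&=N\big(\Lambda+(1+3\kappa)N\big),\\
g_2&=B\big(\Lambda-(1+3\kappa)B\big),& g_3&=-B\big(2+(1+\kappa)B\big)(1+\kappa B).
\end{align*}

\emph{Case $B\geqslant0$.} Here $g_3\leqslant0$, and $g_2>0$ implies $g_1>0$. By Descartes' rule of signs, $G$ is positive near $0$ and has at most one zero. By \eqref{asympt}, $J[Q]=O(z^{(1-\kappa)B})\to0$ as $z\to0$ if $B>0$. If $B=0$, then $J[Q]=\frac12a(Q')^2+o(1)$. In both cases $\liminf_{z\to0}J[Q]\geqslant0$. Hence $J[Q]>0$ on the open interval.

\emph{Case $B=-\beta$ with $0<\beta<1$.} We show that $G>0$, which suffices. Now $2\nu=N-1+\beta$, and the inequality $b>0$ of Lemma \ref{Lem param} gives
\begin{align}\label{bounds}
x\doteq\frac{p-1}4<\frac1{N-1+\beta},\qquad\kappa=\frac{x}{1+x}<\frac1{N+\beta},\qquad\kappa\beta<\frac13 .
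\end{align}
In particular, $g_3>0$. By \eqref{cm} and $c_m\geqslant0$ we have $\lambda\geqslant-\nu(1+\nu)$. Hence
\[
\frac{g_1}N\geqslant\Phi(x)\doteq-4x\nu(1+\nu)+3\kappa(1+\kappa)N\beta+(1+3\kappa)N-2 .
\]
For fixed $N$ and $\beta$, the function $\Phi$ is concave on $[0,\infty)$, since $\kappa$ and $\kappa(1+\kappa)$ are concave in $x$. We have $\Phi(0)=N-2\geqslant0$. At $x=1/(N-1+\beta)$, where $\kappa=1/(N+\beta)$, we find
\[
\Phi=\beta\big(3\kappa(N-1)+3\kappa^2N-1\big)>0,
\]
because $3\kappa(N-1)\geqslant3(N-1)/(N+1)\geqslant1$. So $g_1\geqslant0$, and we are done if $g_2\geqslant0$.

Otherwise $g_2=-\beta Y$, where $0<Y\doteq\Lambda+(1+3\kappa)\beta\leqslant g_1/N$. It is enough to prove $g_2^2\leqslant4g_1g_3$, and this follows from
\begin{align}\label{disc}
\beta Y\leqslant4N\big(2-(1+\kappa)\beta\big)(1-\kappa\beta).
\end{align}
By \eqref{bounds} and $\lambda<2\delta n=(1-\beta)(N+1)$, we have
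\begin{gather*}
(p-1)\lambda\beta\leqslant\frac{4(N+1)}{N}(1-\beta)\leqslant3N(1-\beta),\\
3\kappa(1+\kappa)N\beta^2\leqslant\frac{4N}3,\qquad(1+3\kappa)\beta^2\leqslant2\beta .
\end{gather*}
Thus $\beta Y\leqslant N\big(\frac43+3(1-\beta)\big)$. The right-hand side of \eqref{disc} is at least $N\big(\frac{16}9+\frac83(1-\beta)\big)$, which is larger. This proves \eqref{disc}.
\end{proof}

\subsection{Proof of Theorem \ref{Thm unique}}

By Lemma \ref{Lem ground}, $\mathcal S$ is not empty. Suppose that $Q_1\neq Q_2$ are profiles. By uniqueness for the initial value problem for \eqref{ODE}, we may assume that $h\doteq Q_2/Q_1$ satisfies $h(0)>1$. From \eqref{ODE},
\begin{align}\label{wronskian}
fQ_1^2h'=\int_0^\theta fQ_1^{p+1}(h-h^p)\dd\theta' ,
\end{align}
so $h'<0$ near $0$. Consider
\begin{align}\label{Z}
Z\doteq h^2J[Q_1]-J[Q_2]=-aQ_1h'\big(hQ_1'+\tfrac12Q_1h'+\alpha\ell hQ_1\big)+\frac{aQ_1^{p+1}}{p+1}\,(h^2-h^{p+1}).
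\end{align}
By \eqref{J'} and Lemma \ref{Lem J}, $Z(0+)=0$ and $Z'=2hh'J[Q_1]$. Hence $Z$ decreases strictly as long as $h'<0$.

If $h'$ had a first zero $\theta_1\in(0,\frac\pi2)$, then \eqref{wronskian} would force $h(\theta_1)<1$. Then \eqref{Z} would give $Z(\theta_1)>0$, which is absurd. So $h'<0$ on the whole interval, and $Z$ is negative and decreasing there.

On the other hand, \eqref{asympt} shows that $h\approx1$ and
\[
fQ_1^2h'=f(Q_2'Q_1-Q_1'Q_2)=O(z^{1+B})\to0\qquad\text{as }z\to0 .
\]
Hence the integral in \eqref{wronskian} equals minus the same integral over $(\theta,\frac\pi2)$. This gives $Q_1^2h'=O(z^{1+(p+1)(1+B)})$. Inserting this in \eqref{Z}, we obtain
\[
Z=O\big(z^{(p+1)(1+B)-(1+\kappa)B}\big).
\]
The exponent equals $p+1+(p-\kappa)B$, which is positive since $B>-1$. So $Z\to0$ as $z\to0$, a contradiction. \qed

\section{Occurrence of the three cases}\label{Sec occur}

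We begin with a dichotomy below the level $E_*$, in the spirit of Payne and Sattinger \cite{PS}. A connectedness argument then produces solutions of type (iii).

\begin{proposition}\label{Prop well}
Let $R<\phi_k(1)$, and suppose that $E(s_1)<E_*$ for some $s_1$. Then $q(w(s_1))\neq q_*$. If $q(w(s_1))<q_*$, then \emph{(ii)} holds. If $q(w(s_1))>q_*$, then \emph{(i)} holds.
\end{proposition}

\begin{proof}
Here $g=0$, so $E$ is nonincreasing. By Lemma \ref{Lem ground},
\[
E\geqslant\frac12\int w_s^2\rho+\frac12q(w)-\frac{S}{p+1}q(w)^{\frac{p+1}2},
\]
and the last two terms add up to $E_*$ when $q(w)=q_*$. So $q(w)-q_*$ keeps a fixed sign for $s\geqslant s_1$.

If the sign is negative, then $K$ is bounded and the solution is global, with $E_\infty<E_*$. By Proposition \ref{Prop limit}, $E_\infty=0$, and (ii) holds. If the sign is positive, a global solution would likewise satisfy $K\to0$, which contradicts $q(w)>q_*$.
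\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm occur}]
(a) The zero solution satisfies (ii). For any solution satisfying (ii) we have $K\to0$. By continuous dependence, solutions with nearby data in $\overline B_R$ exist up to a fixed late time, and have arbitrarily small $K$ there. While $K$ is small we have $E\approx K$, and \eqref{energy} gives $E'\lesssim\e^{-2s}E$. So $K$ stays small, and these solutions are global with $E_\infty<E_*$. Hence they satisfy (ii).

(b) We work with $\tau_*=0$. Let
\[
L\doteq\max\{4q_*+1,\;C_0(E_*+2)\},
\]
with $C_0$ from Lemma \ref{Lem window}, and let $\epsilon\leqslant1$ be given by Lemma \ref{Lem boot}. The function $\varepsilon\mapsto\frac12q(\varepsilon Q_*)-P(\varepsilon Q_*)$ on $[0,\infty)$ has its strict maximum $E_*$ at $\varepsilon=1$.

Choose $\varphi\in\mathcal C_0^\infty(B_1)$ close to $Q_*$ in $H$, and consider the data $(w,w_s)(s_0)=(\varepsilon\varphi,0)$ for $\varepsilon\in[0,2]$. They correspond to $\varepsilon(u_0,u_1)$, with $u_0,u_1\in\mathcal C_0^\infty(B_{\phi_k(1)})$. If $\varphi$ is close enough to $Q_*$, then for all these $\varepsilon$
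\[
K(s_0)\leqslant L,\qquad E(s_0)\leqslant E_*+\min\{1,2\delta\epsilon\},
\]
and for $\varepsilon=2$ we have $E(s_0)<E_*$ and $q(w(s_0))>q_*$.

Let $\mathcal A_-$ be the set of $\varepsilon\in[0,2]$ for which $E<E_*$ and $q(w)<q_*$ at some time. Define $\mathcal A_+$ in the same way, with $q(w)>q_*$. Both sets are relatively open by continuous dependence, and they are disjoint by Proposition \ref{Prop well}. Moreover, $0\in\mathcal A_-$ and $2\in\mathcal A_+$. So some $\varepsilon_*\in(0,2)$ belongs to neither.

The corresponding solution satisfies $E\geqslant E_*$ throughout its lifespan. By \eqref{energy}, the integral of $D$ over its lifespan is at most $\epsilon$. Suppose that $K(s_1)\leqslant L$ at some time $s_1$. By Lemma \ref{Lem boot}, the solution exists beyond $s_1+3$. By Lemma \ref{Lem window}, $K\leqslant L$ at some time in $[s_1+1,s_1+2]$. Starting from $s_1=s_0$ and iterating, we conclude that the solution is global. Since $E_\infty\geqslant E_*$, it satisfies (iii).
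\end{proof}

\section{Final remarks}

Each restriction on $p$ in \eqref{hyp} has a specific role. The inequality $p>p_1$ makes $q$ positive, $p>p_2$ makes $E$ dissipative, and the Sobolev bound gives \eqref{GN}. When $\mu<n+1-nk$, the powers between the exponent conjectured in \cite{Pal} and $p_2$ are not covered, because there $\delta\leqslant0$. The undamped flat case $k=\mu=0$ is also excluded. In that case $b=0$, and the Lorentz group acts on the profiles, so the embedding in Lemma \ref{Lem space} is not compact.

For FLRW metrics in three space dimensions, the interval of powers in \eqref{hyp} is nonempty for $0<k<\frac56$, and Theorem \ref{Thm unique} applies for $\frac12\leqslant k<\frac56$. This includes the radiation-filled and the dust-filled universe, both with $3<p<5$. For $\mu<2-k$ we have not proved that the profile is unique, nor that $v(t,\cdot)$ has a single limit point in case (iii).

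The proofs in Sections \ref{Sec diss} and \ref{Sec class} use the form of the nonlinearity only through its homogeneity and through the sign of the stationary solutions. Hence Theorem \ref{Thm class} also holds for $|u|^{p-1}u$, provided that $\mathcal S$ is replaced by the set of all nonzero solutions in $H$ of $-\mathcal LQ-\lambda Q=|Q|^{p-1}Q$.

Finally, Theorems \ref{Thm unique} and \ref{Thm occur} suggest that the data of type (iii) form a hypersurface separating fast decay from blow-up. We have not proved this.

\end{document}
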